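\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Generating sets for flags in matroids and over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that any three complete flags of flats in a matroid of rank $d$ are generated, via intersections, by $\floor{5d/3}$ hyperplanes, and we give the sharp bound for $m$ flags. This extends a theorem of Glaudo, Kravitz, and Lowen from vector spaces to all matroids and answers their question. We also solve their problem on finite fields: the bound is attained over $\F_q$ whenever $m\le q^{\ceil{d/3}}+1$. For odd $m\ge 10^4$ this condition is necessary as well.
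\end{abstract}

\maketitle

\section{Introduction}

A \emph{complete flag} in a $d$-dimensional vector space is a chain of subspaces
\[
F^0\subset F^1\subset\cdots\subset F^d,\qquad \dim F^i=i.
\]
A set of vectors \emph{generates} the flag if it meets $F^i\setminus F^{i-1}$ for every $1\le i\le d$. For a field $\K$, let $\mu_\K(m,d)$ be the least $n$ such that any $m$ complete flags in $\K^d$ have a common generating set of at most $n$ vectors. Put
\[
\mu(m,d):=\begin{cases}
d&\text{if $m=1$ or $d=1$};\\
md/2&\text{if $m\ge2$ is even and $d\ge2$};\\
(m+1)d/2-\ceil{d/3}&\text{if $m\ge3$ is odd and $d\ge2$}.
\end{cases}
\]
Glaudo, Kravitz, and Lowen \cite{GKL} proved that $\mu_\K(m,d)\le\mu(m,d)$, with equality when $\K$ is infinite. They asked whether the upper bound holds for matroids, and whether equality holds over every field once $d$ is large. We answer both questions affirmatively.

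A complete flag in a matroid of rank $d$ is a chain of flats of ranks $0,1,\dots,d$. Following \cite{GKL}, we generate such a flag from above, by intersecting hyperplanes.

\begin{theorem}\label{thm:matroid}
For any $m$ complete flags in a matroid of rank $d\ge1$, there is a set of at most $\mu(m,d)$ hyperplanes such that every flat in the flags is the intersection of some of them. The bound is sharp for all $m$ and $d$.
\end{theorem}

The case $m=2$, and hence the case of even $m$, is noted in \cite[Section 6.3]{GKL}; it is a form of the Jordan--H\"older theorem for semimodular lattices (see \cite{GN}). For odd $m$, the argument of \cite{GKL} covers the unbreakable matroids of \cite{OP}. The different question of when flats are spanned by subsets of one basis is studied in \cite{JK}. Our proof uses very little about matroids, and we deduce Theorem~\ref{thm:matroid} from a statement about hypergraphs.

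\begin{theorem}\label{thm:hyper}
Let $\cH$ be an $m$-partite $m$-uniform hypergraph with $d$ vertices in each part. If no set of fewer than $d$ vertices meets every edge, then the vertices can be covered by at most $\mu(m,d)$ edges.
\end{theorem}

Over finite fields, \cite[Section 6.2]{GKL} records that $\mu_{\F_q}(m,d)=\mu(m,d)$ for all $d$ exactly when $q\ge m-1$, and that for even $m$ equality holds for all large $d$. We show that equality holds for all large $d$ when $m$ is odd too, and we locate the threshold.

\begin{theorem}\label{thm:threshold}
Let $q$ be a prime power and $m,d\ge2$. Put $a=\ceil{d/3}$ if $m$ is odd and $a=\floor{d/2}$ if $m$ is even.
\begin{enumerate}[(i)]
\item If $m\le q^a+1$, then $\mu_{\F_q}(m,d)=\mu(m,d)$.
\item If $m>q^a+1$ and $m\ge10^4$, then $\mu_{\F_q}(m,d)<\mu(m,d)$, except possibly when $q$ is even, $d$ is odd, and $m=q^a+2$.
\end{enumerate}
\end{theorem}

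For example, the first case left open in \cite{GKL} was that of five flags over $\F_2$, and part (i) gives $\mu_{\F_2}(5,d)=\mu(5,d)$ for all $d\ge4$. The exception in part (ii) concerns only even $m$, and it does occur for $d=3$; see Section~\ref{sec:open}. For odd $m$ we also obtain the exact value well beyond the threshold.

\begin{theorem}\label{thm:exact}
Let $m\ge10^4$ be odd, and put $k=\ceil{\log_q(m-1)}$. For all $d\ge2k$,
\[
\mu_{\F_q}(m,d)=\frac{(m+1)d}2-\max\bigl\{\ceil{d/3},\,k\bigr\}.
\]
\end{theorem}

\subsection{Organization of the paper}
Section~\ref{sec:two} passes from flags to hypergraphs and treats two flags. Section~\ref{sec:three} treats three flags and proves Theorem~\ref{thm:hyper}. Section~\ref{sec:construction} gives the construction over finite fields and completes the proof of Theorem~\ref{thm:matroid}. Section~\ref{sec:converse}, the longest, proves the matching upper bounds. Section~\ref{sec:concluding} contains further remarks and lists the cases that remain open.

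\subsection{Notation and terminology}
All flags are complete, and $[m]=\{1,\dots,m\}$. Given flags $F_1,\dots,F_m$, we call the pair $(t,i)\in[m]\times[d]$ the \emph{layer} of $F_t$ of \emph{height} $i$. We write $\Gamma_t=\{t\}\times[d]$, $\Gamma_I=\bigcup_{t\in I}\Gamma_t$, and $\Gamma=\Gamma_{[m]}$. A vector \emph{covers} the layer $(t,i)$ if it lies in $F_t^i\setminus F_t^{i-1}$. A \emph{line} is a one-dimensional subspace. Our matroid terminology is that of \cite{Ox}, and the empty intersection of hyperplanes is the ground set.

\section{Two flags}\label{sec:two}

We first name the hypergraphs of Theorem~\ref{thm:hyper}.

\begin{definition}
A \emph{system} is a family $\cH$ of subsets of $\Gamma$, each containing exactly one layer from each $\Gamma_t$, such that every set of fewer than $d$ layers is disjoint from some member of $\cH$. A set of layers is \emph{compatible} if it lies in a member of $\cH$.
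\end{definition}

For flags in a vector space, the \emph{type} of a nonzero vector is the set of layers it covers.

\begin{lemma}\label{lem:vector}
For every $S\subseteq\Gamma$ there is a subspace of codimension at most $|S|$ in which no vector covers a layer of $S$. In particular, the types of nonzero vectors form a system.
\end{lemma}
\begin{proof}
For each $(t,i)\in S$, choose a linear functional that vanishes on $F_t^{i-1}$ but not on $F_t^i$. Take the common kernel.
\end{proof}

For flags in a matroid, the \emph{type} of a hyperplane $H$ is the set of layers $(t,i)$ with $F_t^{i-1}\subseteq H$ and $F_t^i\not\subseteq H$.

\begin{lemma}\label{lem:matroid}
The types of hyperplanes form a system. If the types of some hyperplanes cover $\Gamma$, then every $F_t^i$ is an intersection of some of these hyperplanes.
\end{lemma}
\begin{proof}
Each type contains exactly one layer of each flag. Let $|S|<d$, and for each $(t,i)\in S$ choose an element of $F_t^i\setminus F_t^{i-1}$. These elements span a flat of rank less than $d$, so they lie in a hyperplane $H$. If $(t,i)\in S$ and $F_t^{i-1}\subseteq H$, then $H$ contains a spanning set of $F_t^i$, and so $F_t^i\subseteq H$. Thus the type of $H$ avoids $S$.

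If $(t,i)$ belongs to the type of a hyperplane $H$, then $F_t^i\cap H$ is a flat that contains $F_t^{i-1}$ and is properly contained in $F_t^i$. It therefore equals $F_t^{i-1}$. The second claim follows by downward induction on $i$.
\end{proof}

The two-flag theorem holds in every system.

\begin{lemma}\label{lem:two}
In any system, and for any $s\ne t$, there is a perfect matching between $\Gamma_s$ and $\Gamma_t$ consisting of compatible pairs.
\end{lemma}
\begin{proof}
A vertex cover of the bipartite graph of compatible pairs between $\Gamma_s$ and $\Gamma_t$ meets every member of $\cH$, so it has at least $d$ vertices. K\"onig's theorem gives a matching of size $d$.
\end{proof}

\section{Three flags}\label{sec:three}

The main case of Theorem~\ref{thm:hyper} is the following.

\begin{proposition}\label{prop:three}
If $m=3$, then in any system $\Gamma$ can be covered by at most $5d/3$ compatible sets.
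\end{proposition}

As in \cite{GKL}, we work with a union $G$ of three perfect matchings and set aside its compatible triangles. The proof there continues by showing that crossing edges of $G$ yield further compatible pairs, a step which needs linear algebra. We use instead the Tutte--Berge formula (see \cite{LP}): every graph has a vertex set $Y$ such that a maximum matching misses exactly $o-|Y|$ vertices, where $o$ is the number of components of odd order left after deleting $Y$.

\begin{proof}
Let $G$ be the union of three perfect matchings from Lemma~\ref{lem:two}, one for each pair of parts. This is a $2$-regular graph on $\Gamma$. Let $c$ be the number of triangles of $G$ that belong to $\cH$, and let $X$ be their union. Let $\widetilde G$ be the graph of all compatible pairs in $\Gamma\setminus X$, and take $Y$ and $o$ from the Tutte--Berge formula for $\widetilde G$. The $c$ triangles, the edges of a maximum matching of $\widetilde G$, and the unmatched vertices cover $\Gamma$ by
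\[
c+\frac{3d-3c+o-|Y|}2=\frac{3d+o-|Y|-c}2
\]
compatible sets. So it is enough to prove that $o-|Y|-c\le d/3$.

For a component $K$ of $\widetilde G-Y$, let $\tau(K)$ be the least number of vertices needed to meet all members of $\cH$ contained in $K$. Let $\partial(K)$ be the number of edges of $G$ with exactly one end in $K$. Summing over all components, we have
\begin{equation}\label{eq:three}
\sum_K|K|=3d-3c-|Y|,\qquad
\sum_K\tau(K)\ge d-3c-|Y|,\qquad
\sum_K\partial(K)\le2|Y|.
\end{equation}
The first relation counts vertices. For the second, a member of $\cH$ that avoids $X\cup Y$ is a triangle of $\widetilde G-Y$ and lies in one component. Hence some set of $3c+|Y|+\sum_K\tau(K)$ vertices meets all members of $\cH$. The third holds because every edge of $G$ that leaves $K$ ends in $Y$.

The smallest of the three sets $K\cap\Gamma_t$ shows that $\tau(K)\le\floor{|K|/3}$. Thus
\[
w(K):=|K|-2\tau(K)+\partial(K)
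\]
is nonnegative. We claim that $w(K)\ge3$ when $|K|$ is odd.
\begin{itemize}
\item If $|K|=1$, then $\tau(K)=0$ and $\partial(K)=2$.
\item If $|K|=3$ and $\partial(K)=0$, then $K$ is a triangle of $G$ outside $X$, so $\tau(K)=0$.
\item If $|K|=3$ and $\partial(K)>0$, then $\tau(K)\le1$, and $\partial(K)\ge2$ because $\partial(K)$ is even.
\item If $|K|\ge5$ is odd, then already $|K|-2\floor{|K|/3}\ge3$.
\end{itemize}
By the claim and \eqref{eq:three},
\[
3o\le\sum_Kw(K)\le(3d-3c-|Y|)-2(d-3c-|Y|)+2|Y|=d+3c+3|Y|,
\]
which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
If $d=1$, then $\Gamma$ is an edge, and if $m=1$, then every vertex forms an edge. Otherwise, split $[m]$ into pairs and at most one triple. For each block $I$, the intersections of the members of $\cH$ with $\Gamma_I$ form a system. A pair costs $d$ edges by Lemma~\ref{lem:two}, and a triple costs at most $\floor{5d/3}=2d-\ceil{d/3}$ edges by Proposition~\ref{prop:three}. The total is at most $\mu(m,d)$.
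\end{proof}

Together with Lemma~\ref{lem:vector}, this also recovers the inequality $\mu_\K\le\mu$ of \cite{GKL}.

\section{Small fields}\label{sec:construction}

For odd $m$, the extremal examples of \cite{GKL} are direct sums of generic examples in dimensions $2$, $3$, and $4$, and these need a large field. We work over an extension field instead, with the classical dual conic and Desarguesian spread (see \cite{Hi}). The feature we need is that the middle layers of all the flags are read off from a single coordinate.

\begin{proposition}\label{prop:construction}
Let $a$ be an integer with $d/3\le a\le d/2$, and let $m\le q^a+1$. Then
\[
\mu_{\F_q}(m,d)\ge ma+(d-2a)\ceil{m/2}.
\]
The right side equals $md/2$ for even $m$ and $(m+1)d/2-a$ for odd $m$.
\end{proposition}
\begin{proof}
Put $\E=\F_{q^a}$ and $n=d-2a$, so that $0\le n\le a$. Choose $\F_q$-subspaces $W^0\subset\dots\subset W^n$ of $\E$ with $\dim W^i=i$. The space $V=\E\times\E\times W^n$ has dimension $d$ over $\F_q$. Define
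\[
L_\alpha=\{(x,y,z)\in V:y=\alpha x+\alpha^2z\}\quad(\alpha\in\E),\qquad
L_\infty=\{(x,y,z)\in V:x=0\}.
\]
Choose $m$ indices $\alpha\in\E\cup\{\infty\}$, using $\infty$ only if $m=q^a+1$. For each of them take a flag $F_\alpha$ in $V$ with
\[
F_\alpha^{a+i}=\{(x,y,z)\in L_\alpha:z\in W^i\}\qquad(0\le i\le n).
\]
Let $S$ be a common generating set. The subspaces $F_\alpha^a$ intersect pairwise trivially, so $S$ contains at least $ma$ vectors with $z=0$.

Now fix $i\in[n]$. Each chosen $L_\alpha$ contains a vector of $S$ with $z\in W^i\setminus W^{i-1}$. We claim that $S$ has at least $\ceil{m/2}$ such vectors. A vector with $z\ne0$ lies in $L_\alpha$ for at most two $\alpha\in\E$, as these are roots of a quadratic polynomial. This proves the claim if $\infty$ is not used. If $\infty$ is used and $q$ is odd, then $m$ is even, and the other $m-1$ indices already require $m/2$ vectors. If $q$ is even, then a vector of $L_\infty$ with $z\ne0$ lies in $L_\alpha$ for only one $\alpha\in\E$, the solution of $\alpha^2=y/z$. So again each vector serves at most two indices.

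The vectors counted for different $i$ are distinct and have $z\neq0$. Hence $|S|\ge ma+n\ceil{m/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(i)]
For $d\ge2$, both $\ceil{d/3}$ and $\floor{d/2}$ lie between $d/3$ and $d/2$. Proposition~\ref{prop:construction} therefore gives $\mu_{\F_q}(m,d)\ge\mu(m,d)$, and we already have the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
The upper bound follows from Lemma~\ref{lem:matroid} and Theorem~\ref{thm:hyper}. Sharpness is clear if $m=1$ or $d=1$. Otherwise take $q\ge m$ and consider the matroid of all vectors in the dual of $\F_q^d$. Taking annihilators turns its hyperplanes into lines of $\F_q^d$ and intersections into spans, so sharpness follows from Theorem~\ref{thm:threshold}(i).
\end{proof}

\section{Too many flags}\label{sec:converse}

We now show that a shortage of vectors forces savings.

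\begin{proposition}\label{prop:converse}
Let $a\ge1$ and $d\ge2a$, and suppose that $m\ge q^a+2$ and $m\ge10^4$.
\begin{enumerate}[(i)]
\item If $m$ is odd, then $\mu_{\F_q}(m,d)\le(m+1)d/2-a-1$.
\item If $m$ is even and $d=2a$, then $\mu_{\F_q}(m,d)<md/2$.
\item If $m$ is even, $d=2a+1$, and $m\ge q^a+3$, then $\mu_{\F_q}(m,d)<md/2$.
\end{enumerate}
\end{proposition}

Before proving this, we deduce the two remaining statements from the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(ii) and Theorem~\ref{thm:exact}]
For odd $m$, Theorem~\ref{thm:threshold}(ii) is part (i) of the proposition with $a=\ceil{d/3}$. For even $m$ it follows from parts (ii) and (iii), since an even $m$ can equal $q^a+2$ only if $q$ is even.

The lower bound in Theorem~\ref{thm:exact} is Proposition~\ref{prop:construction} with $a=\max\{\ceil{d/3},k\}$. The upper bound is the inequality $\mu_{\F_q}\le\mu$ if $k\le\ceil{d/3}$. Otherwise $k\ge2$, and we apply part (i) of the proposition with $a=k-1$.
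\end{proof}

For the rest of the section, fix $q,m,d,a$ as in Proposition~\ref{prop:converse}, and fix flags $F_1,\dots,F_m$ in $\F_q^d$. For $X\subseteq\Gamma$, let $\rho(X)$ be the least number of vectors needed to cover $X$. We must bound $\rho(\Gamma)$.

The plan is to show that $a$ layers of any given flag can be covered at no cost by vectors spent on a few other flags. The remaining layers then determine a subspace of dimension $d-a$ for each flag, and the pigeonhole principle produces a coincidence among these subspaces.

\subsection{Free layers}

For each pair of distinct indices $s,r$, fix a perfect matching as in Lemma~\ref{lem:two}, and write $u^r\in\Gamma_r$ for the partner of $u\in\Gamma_s$. Thus $\Gamma_s\cup\Gamma_r$ can be covered by $d$ vectors, and by $d-1$ vectors if we omit $u$ and $u^r$.

\begin{definition}
A set $I\subseteq[m]$ of even size \emph{frees} a set $X$ of layers if $\rho(\Gamma_I\cup X)\le|I|d/2$.
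\end{definition}

If disjoint sets $I,I'$ free $X,X'$ respectively, then $I\cup I'$ frees $X\cup X'$. Our source of free layers is the following observation.

\begin{lemma}\label{lem:pigeon}
Let $u\in\Gamma_s$ have height at most $j$. Among any $q^{j-1}+1$ indices other than $s$, there are distinct $r,r'$ such that $\{s,r\}$ frees $u^{r'}$.
\end{lemma}
\begin{proof}
For each index $r$ choose a vector covering $u$ and $u^r$. The vectors covering $u$ lie on at most $q^{j-1}$ lines, so the vectors chosen for some $r\ne r'$ are proportional. Use one of them for the pair $\{u,u^r\}$ when covering $\Gamma_s\cup\Gamma_r$.
\end{proof}

This lemma gives no control over which layer is freed. We gain that control by moving along the matchings.

\begin{lemma}\label{lem:move}
Let $1\le j\le d$ and $t\in B\subseteq[m]$, and suppose that $m\ge|B|+4j+q^{j-1}$. If $N\subseteq\Gamma_t$ has at least $d-j+1$ elements, then some layer of $N$ is freed by a set of at most $4j$ indices outside $B$.
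\end{lemma}
\begin{proof}
For a set $I\subseteq[m]\setminus B$ of even size and an index $s\notin B\cup I$, put
\[
U_s(I)=\bigl\{u\in\Gamma_s:\ \rho(\Gamma_I\cup\{y,u\})\le|I|d/2+1\text{ for some }y\in N\bigr\}.
\]
Write $U_s(I)^r=\{u^r:u\in U_s(I)\}$. Suppose that $s,r\notin B\cup I$ are distinct and $w=u^r\in U_s(I)^r$. Adding $d-1$ vectors for $(\Gamma_s\cup\Gamma_r)\setminus\{u,w\}$ shows that
\begin{equation}\label{eq:move}
\rho\bigl(\{y\}\cup(\Gamma_{I\cup\{s,r\}}\setminus\{w\})\bigr)\le(|I|+2)d/2\qquad\text{for some }y\in N.
\end{equation}

Choose $g\le j-1$ as large as possible such that some $I\subseteq[m]\setminus B$ of size $4g$ satisfies
\[
|U_s(I)|\ge d-j+1+g\qquad\text{for all }s\notin B\cup I.
\]
The value $g=0$ is allowed, because $U_s(\varnothing)$ contains the partners of the layers of $N$. Fix such an $I$. At least $q^{j-1}+4\ge5$ indices lie outside $B\cup I$. We claim that
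\begin{equation}\label{eq:stable}
U_s(I)^r\subseteq U_{s'}(I)^r\qquad\text{for all distinct }s,s',r\notin B\cup I.
\end{equation}
Suppose not. Choose a fourth index $r^*\notin B\cup I$, and put $I'=I\cup\{s,s',r,r^*\}$. Let $w\in U_s(I)^r\cup U_{s'}(I)^r$. Apply \eqref{eq:move} with $s$ or $s'$, and cover the other two new flags by $d$ vectors. This covers $\Gamma_{I'}\setminus\{w\}$ and a layer of $N$ by $|I'|d/2$ vectors. For any $p\notin B\cup I'$, one more vector covers $w$ and $w^p$, so $w^p\in U_p(I')$. Hence
\[
|U_p(I')|\ge|U_s(I)^r\cup U_{s'}(I)^r|\ge d-j+2+g.
\]
At least one such $p$ exists, so $g+1\le j-1$. This contradicts the choice of $g$ and proves \eqref{eq:stable}.

Now fix distinct $s,s'\notin B\cup I$. As $|U_s(I)|\ge d-j+1$, some $u\in U_s(I)$ has height at most $j$. Lemma~\ref{lem:pigeon} gives distinct $r,r'\notin B\cup I\cup\{s,s'\}$ such that $\{s,r\}$ frees $w=u^{r'}$. By \eqref{eq:stable} we have $w\in U_{s'}(I)^{r'}$. So \eqref{eq:move} covers $\Gamma_{I\cup\{s',r'\}}\setminus\{w\}$ and some $y\in N$ by $(|I|+2)d/2$ vectors. Another $d$ vectors cover $\Gamma_s\cup\Gamma_r\cup\{w\}$. Thus $I\cup\{s,s',r,r'\}$ frees $y$, and this set has $4g+4\le4j$ elements.
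\end{proof}

Put $\kappa=2a(a+1)$ and $b=5\kappa+6$. The next corollary is where we use $m\ge10^4$.

\begin{corollary}\label{cor:free}
If $t\in B\subseteq[m]$ and $|B|\le2b+\kappa$, then some set of at most $\kappa$ indices outside $B$ frees $a$ layers of $\Gamma_t$.
\end{corollary}
\begin{proof}
The number $2b+2\kappa=24a(a+1)+12$ is less than $5000$ for $a\le13$ and less than $2^{a-1}$ for $a\ge14$. In both cases it is at most $m/2$. Also $q^{a-1}\le m/2$, and so $m\ge|B|+\kappa+q^{a-1}$.

Apply Lemma~\ref{lem:move} for $j=1,\dots,a$ in turn. At each step let $N$ consist of the layers of $\Gamma_t$ not yet freed, and add the indices used so far to $B$. In total we use at most $\sum_{j=1}^a4j=\kappa$ indices.
\end{proof}

\subsection{Choosing the free layers in advance}

Call an index $t$ \emph{rich} if, for every $B\ni t$ with $|B|\le b$, some set of at most $2\kappa$ indices outside $B$ frees $a+1$ layers of $\Gamma_t$. Call $t$ \emph{ordinary} otherwise.

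\begin{lemma}\label{lem:canonical}
If $t$ is ordinary, then there is a set $\Phi_t$ of $a$ layers of $\Gamma_t$ with the following property. For every $B\ni t$ with $|B|\le b$, some set of at most $\kappa$ indices outside $B$ frees $\Phi_t$.
\end{lemma}
\begin{proof}
Let $B_t$ be a set witnessing that $t$ is not rich. By Corollary~\ref{cor:free}, some set $I_t$ of at most $\kappa$ indices outside $B_t$ frees a set $\Phi_t$ of $a$ layers of $\Gamma_t$. Given $B$, the same corollary provides a set $I$ of at most $\kappa$ indices outside $B\cup B_t\cup I_t$ that frees a set $\Phi$ of $a$ layers of $\Gamma_t$. Then $I\cup I_t$ avoids $B_t$ and frees $\Phi\cup\Phi_t$. The choice of $B_t$ forces $\Phi=\Phi_t$.
\end{proof}

For ordinary $t$, fix such a set $\Phi_t$ and put $N_t=\Gamma_t\setminus\Phi_t$, so that $|N_t|=d-a$.

\begin{corollary}\label{cor:reduce}
Let $A\subseteq[m]$ consist of $h$ rich indices and a set $A'$ of ordinary indices. If $2h+|A'|\le6$ and $m-|A|$ is even, then
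\[
\rho(\Gamma)\le\frac{(m-|A|)d}2+h(d-a-1)+\rho\Bigl(\bigcup_{t\in A'}N_t\Bigr).
\]
\end{corollary}
\begin{proof}
Go through the indices $t\in A$, freeing $a+1$ layers of $\Gamma_t$ if $t$ is rich and freeing $\Phi_t$ if $t$ is ordinary. At each step avoid $A$ and all indices used earlier; there are at most $6+5\kappa=b$ of these. Cover the unused flags outside $A$ in pairs. Finally, cover the remaining layers of the rich flags in $A$ one at a time, and cover $\bigcup_{t\in A'}N_t$ optimally.
\end{proof}

\subsection{Efficient triples}

Let $Z$ be any subspace. After repetitions are deleted, the spaces $Z\cap F_t^i$ form a flag in $Z$. So the vectors of $Z$ cover exactly $\dim Z$ layers of $\Gamma_t$, and those covering the $j$-th lowest of these layers lie on $q^{j-1}$ lines. By Lemmas~\ref{lem:vector} and~\ref{lem:two} applied inside $Z$, for any two flags there are $\dim Z$ vectors of $Z$ that cover all of these layers in both flags.

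For ordinary $t$, Lemma~\ref{lem:vector} gives a subspace $Z_t$ of dimension $d-a$ that covers no layer of $\Phi_t$. The layers of $\Gamma_t$ covered by $Z_t$ are then exactly those of $N_t$. For distinct ordinary $s,t$ it follows that
\begin{equation}\label{eq:pair}
\rho(N_s\cup N_t)\le2(d-a)-\dim(Z_s\cap Z_t).
\end{equation}

Put $n=d-2a$, and call a triple $\{s,t,t'\}$ of ordinary indices \emph{efficient} if
\[
\rho(N_s\cup N_t\cup N_{t'})\le3(d-a)-(n+1)=2d-a-1.
\]
Let $R_{st}\subseteq N_s$ be the set of layers of $\Gamma_s$ covered by $Z_s\cap Z_t$. Then $|R_{st}|=\dim(Z_s\cap Z_t)\ge n$. If $n\ge1$, let $\Lambda_{st}$ be the unique line in $Z_s\cap Z_t$ that covers the lowest layer of $R_{st}$.

\begin{lemma}\label{lem:efficient}
Suppose that $n\ge1$, and let all indices below be ordinary.
\begin{enumerate}[(i)]
\item If $s,t,t'$ are distinct, and $R_{st}\ne R_{st'}$ or $\Lambda_{st}=\Lambda_{st'}$, then $\{s,t,t'\}$ is efficient.
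\item If $R_{st}$ is the same for more than $q^a$ indices $t\ne s$, then two of the corresponding lines $\Lambda_{st}$ coincide.
\end{enumerate}
Consequently, any $q^a+2$ ordinary indices contain an efficient triple.
\end{lemma}
\begin{proof}
The layers of $R_{st}$ can be matched to distinct layers of $N_t$ by vectors of $Z_s\cap Z_t$, and likewise for $t'$. If $R_{st}\ne R_{st'}$, match $R_{st}$ into $N_t$ and $R_{st'}\setminus R_{st}$ into $N_{t'}$. This gives $|R_{st}\cup R_{st'}|\ge n+1$ disjoint compatible pairs. If $\Lambda_{st}=\Lambda_{st'}$, just match $R_{st}$ into $N_t$. One of the vectors used spans $\Lambda_{st}\subseteq Z_{t'}$ and so also covers a layer of $N_{t'}$. In both cases, covering the other layers one at a time proves (i).

For (ii), the common set $R_{st}$ contains at least $n$ of the $a+n$ layers of $N_s$. Its lowest layer is thus among the lowest $a+1$ layers of $N_s$, and at most $q^a$ lines of $Z_s$ cover it.

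The last statement follows from (i) and (ii) by fixing one of the indices as $s$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
First note that if $n=0$ and all indices are ordinary, then two of the spaces $Z_t$ intersect nontrivially, because $m(q^a-1)>q^{2a}-1$. For these two indices, \eqref{eq:pair} gives
\begin{equation}\label{eq:spread}
\rho(N_s\cup N_t)\le2a-1.
\end{equation}

(i) If some $t$ is rich, apply Corollary~\ref{cor:reduce} with $A=\{t\}$. Otherwise there is an efficient triple: use Lemma~\ref{lem:efficient} if $n\ge1$, and add any third index to the pair in \eqref{eq:spread} if $n=0$. Taking this triple as $A$ gives
\[
\rho(\Gamma)\le\frac{(m-3)d}2+2d-a-1=\frac{(m+1)d}2-a-1.
\]

(ii) If there is a rich index, let $A$ consist of it and any other index. Otherwise let $A$ be the pair in \eqref{eq:spread}. In both cases Corollary~\ref{cor:reduce} gives $\rho(\Gamma)\le(m-2)d/2+2a-1<md/2$.

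(iii) Here $n=1$ and $|N_t|=a+1$. Suppose for a contradiction that $\rho(\Gamma)\ge md/2$. By Corollary~\ref{cor:reduce}, none of the following can exist, since in each case the flags involved would contribute $|A|d/2-1$ to the bound:
\begin{itemize}
\item two rich indices, contributing $2a=d-1$;
\item a rich index and an efficient triple, contributing $a+(2d-a-1)=2d-1$;
\item two disjoint efficient triples, contributing $2(2d-a-1)=3d-1$;
\item two ordinary indices with $\dim(Z_s\cap Z_t)\ge2$, contributing $2a=d-1$ by \eqref{eq:pair};
\item four spaces $Z_t$ with a common line, contributing $4(a+1)-3=2d-1$.
\end{itemize}
At least $m-1\ge q^a+2$ indices are ordinary, so there is an efficient triple $T$. Hence all indices are ordinary, and $\Lambda_{st}=Z_s\cap Z_t$ for all $s\ne t$.

For each $z\in T$, Lemma~\ref{lem:efficient} gives an efficient triple $T_z$ avoiding $z$. Let $C$ be the union of $T$ and the three triples $T_z$, so that $|C|\le12$. Every efficient triple contains some $z\in T$ and also meets $T_z$. It therefore has at least two indices in $C$.

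Let $s\notin C$, and fix $r\notin C\cup\{s\}$. No triple $\{s,r,t\}$ is efficient, so $R_{st}=R_{sr}$ for all $t\ne s$ by Lemma~\ref{lem:efficient}(i). By Lemma~\ref{lem:efficient}(ii), there are $t\ne t'$ with $\Lambda_{st}=\Lambda_{st'}$. Then $\{s,t,t'\}$ is efficient, so $t,t'\in C$, and the line $Z_t\cap Z_{t'}$ lies in $Z_s$. Since $m-|C|>\binom{|C|}2$, two different indices $s\notin C$ give the same pair $\{t,t'\}$. We have found a line in four of the spaces $Z_t$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{Semimodular lattices}
Theorem~\ref{thm:hyper} applies beyond matroids.

\begin{proposition}
For any $m$ maximal chains in an upper semimodular lattice of finite length $d\ge1$, there is a set of at most $\mu(m,d)$ elements such that every member of the chains is a meet of some of them.
\end{proposition}
\begin{proof}
Write the chains as $F_t^0<\dots<F_t^d$. The type of an element $x$ other than the top consists of the layers $(t,i)$ with $F_t^{i-1}\le x$ and $F_t^i\not\le x$. For such a layer we have $x\wedge F_t^i=F_t^{i-1}$, so it suffices to check that the types form a system.

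Let $|S|<d$, and start with $x$ at the bottom. While the type of $x$ contains some $(t,i)\in S$, replace $x$ by $x\vee F_t^i$. By semimodularity each step raises the rank by one, and no layer is used twice. So the process stops below the top, at an element whose type avoids $S$.
\end{proof}

\subsection{Even more flags}
Theorems~\ref{thm:threshold} and~\ref{thm:exact} give exact values only for $m\le q^{d/2}+1$. Beyond that point, the answer is easily found to within $2m$. If $q^{d/2}\le m\le q^d$ and $k=\ceil{\log_qm}$, then
\[
m(d-k)\le\mu_{\F_q}(m,d)\le m(d-k+2).
\]
For the upper bound, take one vector on each line of a $k$-dimensional subspace. These are fewer than $2m$ vectors, and they cover $k$ layers of every flag. For the lower bound, let $W\subseteq\F_{q^k}$ have dimension $d-k$. The subspaces $\{(x,\alpha x):x\in W\}$ of $W\times\F_{q^k}$, for $\alpha\in\F_{q^k}$, intersect pairwise trivially, and we extend $m$ of them to flags.

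\subsection{The remaining cases}\label{sec:open}
Theorem~\ref{thm:threshold} falls short of a complete characterization of equality in two ways. First, it does not decide the finitely many triples $(q,m,d)$ with $q^a+1<m<10^4$. We have not optimized the constant $10^4$.

Second, it excludes the case where $q$ is even, $d$ is odd, and $m=q^{(d-1)/2}+2$. For $d=3$ this exclusion is necessary. Take the $q+1$ flags of Proposition~\ref{prop:construction} with $a=1$. The proof shows that a common generating set has at least $(q+1)+(q+2)/2$ vectors in $\bigcup_\alpha L_\alpha$. The map $\alpha\mapsto\alpha+\alpha^2$ is not surjective on $\F_q$, so some vector $(1,y,1)$ lies in no $L_\alpha$. Adding a flag that starts with its span gives
\[
\mu_{\F_q}(q+2,3)=3(q+2)/2=\mu(q+2,3)\qquad\text{for even $q$}.
\]
We do not know whether anything similar happens in higher dimensions.

\begin{problem}
Is $\mu_{\F_q}(m,d)<\mu(m,d)$ whenever $d\ge4$ and $m>q^a+1$, with $a$ as in Theorem~\ref{thm:threshold}?
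\end{problem}

\end{document}
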